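\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bp}{\mathcal{B}^d_{\mathrm{per}}}
\newcommand{\Cp}{\mathcal{C}^d_{\mathrm{per}}}
\newcommand{\VC}[1]{\mathrm{VC}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Boxes and cubes on the torus]{The VC-Dimension of Boxes and Cubes on the Torus up to a Sublinear Error}
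\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that axis-parallel boxes on the $d$-dimensional torus have VC-dimension $d\log_2d+2d\log_2\log_2d+\beta d+o(d)$, where $\beta$ is given by a one-dimensional maximum entropy problem. For cubes the answer is $d\log_2d+d\log_2\log_2d+o(d)$. Previously only the leading term was known.
\end{abstract}
\maketitle

\section{Introduction}

The Vapnik--Chervonenkis dimension of a family of sets is the largest size of a finite set from which the family cuts out every subset \cite{VC}. It governs uniform laws of large numbers and sample sizes in learning, and it enters bounds for discrepancy and dispersion. For many geometric families in $\R^d$ it is known exactly. It equals $d+1$ for half-spaces, $2d$ for axis-parallel boxes and, by a result of Despres \cite{Despres}, $\lfloor(3d+1)/2\rfloor$ for axis-parallel cubes.

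Let $\Bp$ and $\Cp$ be the families of axis-parallel boxes and cubes on the torus $\T^d$. Gillibert, Lachmann and M\"ullner \cite{GLM} discovered that their VC-dimensions are superlinear. For large $d$ they proved
\[
\log_2d-4\log_2\log_2d\le\frac{\VC{\Cp}}d\le\frac{\VC{\Bp}}d\le\log_2d+3\log_2\log_2d .
\]
They noted that the coefficient $3$ can be lowered to $2+o(1)$, and that their construction cannot raise $-4$ beyond $-1$. We know of no later improvement; see \cite[Example 2.15]{Conant} for a recent account.

We determine both VC-dimensions up to $o(d)$. Let $h_2$ be the binary entropy function, in bits, and put
\[
g(\tau):=1-e^{-\tau}h_2(e^\tau/2)\qquad(0\le\tau\le\ln2).
\]
We call a probability measure $\nu$ on $[0,\infty)$ \emph{admissible} if it has mean $\ln2$ and
\begin{equation}\label{eq_adm}
g\Big(\int t\,\chi(t)\,d\nu(t)\Big)\le\int\chi\,d\nu\qquad\text{for all Borel functions }0\le\chi\le1 .
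\end{equation}
Let $h(\nu)=-\int p\log_2p$ if $\nu$ has a density $p$, and $h(\nu)=-\infty$ otherwise. We define
\[
\beta:=\sup\{h(\nu)\mid\nu\text{ admissible}\}-2 .
\]

\begin{theorem}\label{th_main}
As $d\to\infty$ we have
\begin{align*}
\VC{\Bp}&=d\log_2d+2d\log_2\log_2d+\beta d+o(d),\\
\VC{\Cp}&=d\log_2d+d\log_2\log_2d+o(d).
\end{align*}
\end{theorem}

\begin{remark}
Lemma~\ref{le_adm} shows that $-\infty<\beta\le-2$. A rough numerical evaluation, which we neither prove nor use, suggests $\beta\approx-2.4$. The lower bound for cubes needs only one side length for each $d$.
\end{remark}

The theorem separates the two families. Their VC-dimensions differ by about $d\log_2\log_2d$, which is more than the difference in $\R^d$. The extra term comes from the freedom to choose $d$ side lengths. The measure $\nu$ is the distribution of the number of points excluded by a single coordinate, in units of $\log_2d$. General results on products and $k$-fold intersections \cite{vdVW,EA,CKM} concern only the order of magnitude. For Euclidean balls on $\T^d$ the recent bounds in \cite{Bhusal} still differ by a logarithmic factor.

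From \cite{GLM} we take the passage to unions of stripes, and the idea of splitting the points into blocks that occupy separate parts of every coordinate. There each block is served by one stripe. We serve a block by many overlapping stripes. The resulting covering problem resembles group testing with constant column weight \cite{AJS,CGHWZ}, and we treat it with Janson's inequality, in the way it is used for spread families in \cite{ALWZ}. The upper bounds use an energy increment argument as in \cite{FK}, ultraproducts as in \cite{ES}, and Radhakrishnan's idea of applying the entropy chain rule in a random order \cite{Rad}.

Section~\ref{sec_2} contains definitions and basic facts on admissible measures. The upper bounds are proved in Section~\ref{sec_3} and the lower bounds in Section~\ref{sec_4}. These two sections are independent, and each has its own notation. Section~\ref{sec_4} and the short Lemma~\ref{le_easy} already give Theorem~\ref{th_main} with error $O(d)$.

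\section{Basic definitions and admissible measures}\label{sec_2}

\subsection{Definitions}
Throughout, $L:=\log_2d$ and $[d]:=\{1,\dots,d\}$. We write $\avg$ for the uniform average over a finite set.

A box in $\T^d=(\R/\mathbb Z)^d$ is a product of $d$ closed intervals of $\T$, and it is a cube if they have equal lengths. A \emph{stripe} in coordinate $i$ is a set $\{x\mid x_i\in I\}$, where $I$ is an open interval of $\T$. We call its intersection with a given finite set $X$ an \emph{arc}. Taking complements, $X$ is shattered by $\Bp$ if and only if every subset of $X$ is a union of $d$ arcs, one from each coordinate. For $\Cp$ the $d$ stripes must also have equal lengths.

Shannon entropy $H$ is measured with natural logarithms. Besides the inequalities of Hoeffding, McDiarmid and Pinsker, we use Gibbs' inequality: if $a$ is a random element of a finite set and $\rho$ is a positive function on that set, then
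\begin{equation}\label{eq_gibbs}
H(a)\le\ln\sum_b\rho(b)-\E\ln\rho(a).
\end{equation}
We also use Janson's inequality \cite[Theorem 2.14]{JLR}. Let $\Gamma$ contain the elements of a finite set independently, and let $\cH$ be a family of nonempty subsets. Let $\mu$ be the expected number of members of $\cH$ inside $\Gamma$. Let $\bar\Delta$ be the expected number of ordered pairs of intersecting, possibly equal, members inside $\Gamma$. Then $\Gamma$ contains no member of $\cH$ with probability at most $\exp(-\mu^2/(2\bar\Delta))$.

\subsection{Admissible measures}
We have $g'(\tau)=-\log_2(1-v)/(2v)$ with $v=e^\tau/2$. Hence $g$ is an increasing, strictly convex bijection $[0,\ln2]\to[0,1]$, and $g(\tau)\ge\tau$.

Let $M_\nu(\alpha)$ be the maximum of $\int t\chi\,d\nu$ over all $0\le\chi\le1$ with $\int\chi\,d\nu=\alpha$. Then \eqref{eq_adm} says that $M_\nu\le g^{-1}$. We call an admissible $\nu$ \emph{strictly admissible} if it has a continuous density with compact support in $(0,1)$ and $M_\nu<g^{-1}$ on $(0,1)$.

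\begin{lemma}\label{le_adm}
Admissible measures are supported on $[0,1]$. There is $\eta>0$ such that every continuous density with mean $\ln2$ and support in $(\ln2-\eta,\ln2+\eta)$ is strictly admissible. The supremum defining $\beta$ can be restricted to strictly admissible measures.
\end{lemma}

\begin{proof}
For the first claim take $\chi=1_{(1,\infty)}$ and use $g(\tau)\ge\tau$. A density as in the second claim satisfies $M_\nu(\alpha)\le\alpha\ln2+\eta\min(\alpha,1-\alpha)$. For small $\eta$ this is below the strictly concave function $g^{-1}$ on $(0,1)$.

Finally let $t$ and $t_0$ be independent, where $t$ has an admissible law $\nu$ and $t_0$ has a strictly admissible law $\nu_0$. The law $\nu'$ of $(1-\eps)t+\eps t_0$ satisfies $M_{\nu'}\le(1-\eps)M_\nu+\eps M_{\nu_0}$, so it is strictly admissible. Moreover $h(\nu')\ge h(\nu)+\log_2(1-\eps)$.
\end{proof}

\section{Upper bounds for $\VC{\Bp}$ and $\VC{\Cp}$}\label{sec_3}

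Let $X$ be a shattered set of $n\le2dL$ points. In each coordinate we number the points cyclically, breaking ties arbitrarily. Let $\cS$ be the family of subsets of $X$ that contain no more than $3L$ consecutive points in any of these orders. A union bound gives $|\cS|=(1-o(1))2^n$. We describe the arcs that make up these sets by integer \emph{parameters}.

For boxes there are two parameters. The arc is $[t,t')$, read modulo $n$, where $0\le t<n$ and $t\le t'\le t+3L$. We put $[t,t')=\emptyset$ whenever $t'\le t$.

For cubes there is one parameter. When a stripe of fixed length moves once around $\T$, every point enters once and leaves once, and points leave in the order in which they entered. Treating simultaneous events one after another, we get a cyclic list of $2n$ arcs, indexed by $0\le t<2n$. The $d$ lists change only when the length passes a difference of two coordinates, so there are $O(dn^2)$ possibilities for them. We fix the possibility that produces the most members of $\cS$, and discard the other members.

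In both cases $|\cS|\ge2^nd^{-O(1)}$. This gives a first estimate, which for boxes also follows from the count in \cite[Section 3]{GLM}.

\begin{lemma}\label{le_easy}
We have $\VC{\Bp}\le d(L+2\log_2L+O(1))$ and $\VC{\Cp}\le d(L+\log_2L+O(1))$.
\end{lemma}

\begin{proof}
We have $|\cS|\le(n(3L+1))^d$ for boxes and $|\cS|\le(2n)^d$ for cubes. The restriction $n\le2dL$ is harmless because subsets of shattered sets are shattered.
\end{proof}

This count is wasteful. Changing a parameter from $t$ to $t+1$ affects only one point, which we call \emph{attached} to $t$. If that point lies in another arc, the union does not change. For random orders this happens half of the time. Structured orders can make it happen less often, and we have to show that they gain nothing overall.

For the rest of this section we assume that one of the upper bounds in Theorem~\ref{th_main} fails. Then for some $\eps_0>0$ and infinitely many $d$ we can take
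\begin{equation}\label{eq_n}
n=\lceil d(L+2\log_2L+\beta+\eps_0)\rceil\quad\text{or}\quad n=\lceil d(L+\log_2L+\eps_0)\rceil,
\end{equation}
for boxes or cubes respectively. We fix a free ultrafilter on these $d$. The symbols $\lim_d$ and $o(\cdot)$ refer to it, and estimates need only hold on a set of $d$ belonging to it. Auxiliary constants such as $\eps,\gamma,s,j,k,q$ are fixed before $d\to\infty$.

\subsection{Coarse positions}
We choose one representation by arcs for each member of $\cS$, and we let $S$ be uniformly distributed on $\cS$. Thus $H(S)=n\ln2-o(d)$.

Let $\Delta_0$ be the power of two in $[L,2L)$ and let $\Delta_j=2^{-j}\Delta_0$. In each coordinate, the \emph{cells of level $0$} are the dyadic squares (for boxes) or dyadic intervals (for cubes) of side $\Delta_0$ that meet the parameter range. There are $\Theta(d)$ of them. Subdividing them gives the $A_j$ cells of level $j$, which have side $\Delta_j$. Let $\omega^{(j)}$ list the $d$ cells of level $j$ that contain the parameters of $S$.

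The quantity $D_j:=\ln A_j-H(\omega^{(j)})/d$ is nonnegative and increases with $j$. It is bounded, by \eqref{eq_n}, because the parameters determine $S$. Hence we can let $j(d)\to\infty$ so slowly that $m:=\Delta_{j(d)}\to\infty$ and
\[
\kappa_j:=\lim_d\,(D_{j(d)}-D_j)\longrightarrow0\qquad(j\to\infty).
\]
From now on a \emph{cell} has level $j(d)$, so its side is $m=o(L)$. Let $\cA_i$ be the set of cells in coordinate $i$, let $A=|\cA_i|$, and let $\cA$ be the disjoint union of the $\cA_i$. We write $\omega=(a_1,\dots,a_d)$ for $\omega^{(j(d))}$, and $\omega_J=(a_i)_{i\in J}$. Then
\[
H(\omega)\ge d\ln A-O(d),\qquad d\ln A\sim n\ln2 .
\]

The \emph{core} $I_a$ of a cell $a$ is the intersection of its arcs. For cubes we replace cores with more than $3L$ points by $\emptyset$, since those cells never occur in $\omega$. We claim that
\begin{equation}\label{eq_sparse}
|I_a|=O(L),\qquad |\{a\in\cA_i\mid y\in I_a\}|=O(A/d)\quad\text{for all }i\text{ and }y .
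\end{equation}
This is clear for boxes. For cubes, consider two arcs during the stay of $y$ in the moving stripe. Every point leaving between them lies in the first, and every point entering lies in the second. So if both have $O(L)$ points, their parameters differ by $O(L)$, which gives \eqref{eq_sparse}.

Put $U_J=\bigcup_{i\in J}I_{a_i}$, $U=U_{[d]}$ and $U_{-i}=U_{[d]\setminus\{i\}}$. Then $U\subseteq S$ and $|S\setminus U|\le2md=o(n)$.

Fix one of the parameters. Let $z_i$ be the proportion of its $m$ values in $a_i$ whose attached point lies outside $U_{-i}$. Let $Z_i$ be the same proportion for the cell of level $j$ containing $a_i$. Given $\omega$, this parameter has at most $mz_i+1$ values that differ in their effect on the union. Since $\ln x\le x-1$, we get
\begin{equation}\label{eq_basic}
H(S)\le H(\omega)+\sum_{\text{parameters}}\Big(d\ln\frac m2+\E\sum_i(2z_i-1)\Big)+o(d).
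\end{equation}

The next lemma says that undisclosed cells cannot concentrate on a small predictable set.

\begin{lemma}\label{le_spread}
Let $J\subseteq[d]$ be random, and let $\Xi$ be a random variable with at most $e^{kd}$ values. Let $F\colon\cA\to[0,1]$ be determined by $(J,\Xi,\omega_{J^c})$, and suppose $\E\avg F\le\eps<1$. Then
\[
\E\sum_{i\in J}F(a_i)=O\Big(\frac{(k+1)d}{\ln(1/\eps)}\Big).
\]
\end{lemma}

\begin{proof}
The entropy of $\omega$ given $(J,\Xi,\omega_{J^c})$ is at least $\E|J|\ln A-O((k+1)d)$. Apply \eqref{eq_gibbs} to each $a_i$ with $i\in J$, using $\rho=\eps^{-F}\le1+F/\eps$. This bounds the same entropy by $\E|J|\ln A+d-\ln(1/\eps)\,\E\sum_{i\in J}F(a_i)$.
\end{proof}

\begin{lemma}\label{le_window}
Fix a parameter, a level $j$ and $s\in(0,1)$. Let $J$ contain each index independently with probability $s$, independently of $S$. Let $\cD$ reveal $J$, $\omega^{(j)}$ and all of $\omega$, except that for $i\in J$ it hides which of the $\Delta_j/m$ possible intervals contains the chosen parameter. Let $\delta_i$ be the total variation distance between the law of this interval given $\cD$ and the uniform law. Then
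\begin{align*}
\E\sum_{i\in J}\delta_i&\le(\sqrt{s\kappa_j}+o(1))\,d,\\
\E\sum_iz_i&\le\E\sum_iZ_i+\big(s+\sqrt{\kappa_j/s}+o(1)\big)\,d .
\end{align*}
\end{lemma}

\begin{proof}
The entropy $H(\omega\mid\omega^{(j)})$ is $(\kappa_j+o(1))d$ below its largest possible value. So the Kullback--Leibler divergences of the hidden intervals from uniform, given $\cD$, have expected sum at most $(\kappa_j+o(1))d$. The inequalities of Pinsker and Cauchy--Schwarz give the first claim.

For $i\in J$ define $z_i'$ and $Z_i'$ with $U_{J^c}$ in place of $U_{-i}$. Then $z_i\le z_i'$ and $\E(z_i'\mid\cD)\le Z_i'+\delta_i$. Also $\E(Z_i'-Z_i\mid i\in J)\le s$. Sum over $i\in J$ and divide by $s$.
\end{proof}

\subsection{Local densities}
For functions on $X$ we write $\ip f{f'}=\sum_yf(y)f'(y)$. A \emph{kernel} is a family $V=(V_a)_{a\in\cA}$ of functions on $X$, bounded uniformly in $d$. We put
\[
\|V\|_p^p=\frac1L\avg_a\sum_y|V_a(y)|^p,\qquad V_J=\sum_{i\in J}V_{a_i},
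\]
and we write $(V,V')$ for the inner product belonging to $\|\cdot\|_2$. We call $V$ \emph{sparse} if $\sum_y|V_a(y)|=O(L)$ for all $a$ and $\avg_a|V_a(y)|=O(1/d)$ for all $y$. By \eqref{eq_sparse} the kernel $K_a:=1_{I_a}$ is sparse.

\begin{definition}
A \emph{frame} $\cF$ is a family of subsets of $X$ of size $O(L)$, with each point in $O(1)$ members, together with a choice of $O(1)$ members for each $a\in\cA$. The constants may depend on the frame but not on $d$. The \emph{atoms} of $a$ are the parts into which its chosen members divide their union. A kernel $V$ is \emph{simple} if, for some frame, each $V_a$ is constant on the atoms of $a$ and zero elsewhere. The simple kernel $K^\cF$ takes the value $|B\cap I_a|/|B|$ on each atom $B$ of $a$.
\end{definition}

We \emph{refine} a frame by adding members and choices. Any two frames have a common refinement.

\begin{lemma}\label{le_W}
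There are successively finer frames $\cF_k$ and a sparse kernel $0\le W\le1$ such that $W^k:=K^{\cF_k}$ and $R:=K-W$ have the following properties.
\begin{enumerate}
\item[(a)] As $k\to\infty$ we have $\lim_d\|W-W^k\|_1\to0$. Also $\lim_d\|K^\cF-W^k\|_2\to0$, uniformly over refinements $\cF$ of $\cF_k$.
\item[(b)] $\avg_{a,b}\ip{R_a}{R_b}^2=o(L^2/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $K^\cF$ is an orthogonal projection of $K$. So $\lim_d\|K^\cF\|_2$ is bounded and increases under refinement. Choose the $\cF_k$ so that it tends to its supremum over all frames. Pythagoras' theorem gives the second part of (a).

Let $P^k_a$ be the indicator of the union of the atoms of $a$ in $\cF_k$. For $k_0\le k\le l$ we have
\[
\|W^l-W^k\|_1\le\|P^{k_0}\|_2\,\|W^l-W^k\|_2+2(\|W^l\|_1-\|W^{k_0}\|_1).
\]
The masses $\|W^k\|_1$ increase and are at most $\|K\|_1$. Hence $(W^k)$ is a Cauchy sequence for $\lim_d\|\cdot\|_1$, and $W=W^{k(d)}$ satisfies (a) if $k(d)\to\infty$ slowly. Note that $\sum_yW_a(y)\le|I_a|$. If $V$ is simple, then $(K,V)=(K^\cF,V)$ for a refinement $\cF$ of $\cF_k$. Letting $k\to\infty$ gives
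\begin{equation}\label{eq_orth}
(R,V)=o(1)\qquad\text{for every simple }V .
\end{equation}

Next we make $W$ sparse. Let $\avg_aK_a(y)\le C/d$ for all $y$, and let $Y=\{y\mid\avg_aW_a(y)>2C/d\}$. Apply \eqref{eq_orth} to the simple kernel $P^k1_Y$ and let $k\to\infty$. We get
\[
\|W1_Y\|_1\le\|K1_Y\|_1+o(1)\le\tfrac12\|W1_Y\|_1+o(1).
\]
So we may set $W=0$ on $Y$ without affecting (a) or \eqref{eq_orth}.

For (b), fix $\gamma>0$ and call $a,b$ \emph{partners} if $|\ip{R_a}{R_b}|\ge\gamma L$. Sparseness gives $\avg_b|\ip{R_a}{R_b}|=O(L/d)$ for each $a$. So the other pairs contribute $O(\gamma L^2/d)$, and it suffices to show that partners form a proportion $o(1/d)$ of all pairs.

Suppose not. The partners of any one cell form a proportion $O(1/d)$ of $\cA$. Hence for a positive proportion of cells they form a proportion $\Omega(1/d)$. A random choice then gives cells $b_1,\dots,b_d$ such that a positive proportion of all $a$ have a partner $b(a)$ among them. Put $V_a=\pm R_{b(a)}$ for these $a$ and $V_a=0$ otherwise. With suitable signs, $(R,V)=\Omega(1)$.

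Round each $R_{b_i}$ towards zero to multiples of a small constant $\gamma'$. This changes $(R,V)$ by $O(\gamma')$. Each rounded function has $O(1)$ nonzero level sets, of size $O(L)$. Only $O(n/M)$ points lie in more than $M$ of all these level sets, and deleting those points changes $(R,V)$ by $O(1/M)$. For small $\gamma'$ and large $M$ we obtain a simple kernel that contradicts \eqref{eq_orth}.
\end{proof}

\subsection{Passing to the limit}
We assume that our probability space also carries all auxiliary randomness used below. A \emph{field} is a random function on $X$. We view it as a real random variable by evaluating it at an independent uniform point of $X$.

We take the ultraproduct of these probability spaces, with its Loeb measure \cite{Loeb,ES}, and write $\bE$ for its expectation. We only need the following standard facts. A sequence of fields with bounded absolute mean defines a random variable on the ultraproduct, which we denote by the same symbol. This commutes with continuous operations. For uniformly integrable sequences, $\bE f=\lim_d\frac1n\E\sum_yf(y)$.

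A field is \emph{cheap} if it is uniformly bounded and ranges over $e^{O(d)}$ functions. Let $\cG$ be the $\sigma$-algebra generated by the cheap fields. They form an algebra, so they are dense in $L^2(\cG)$.

\begin{lemma}\label{le_limit}
Let $V$ be a sparse kernel and let $J\subseteq[d]$ be random.
\begin{enumerate}
\item[(a)] The field $|V|_{[d]}$ is uniformly integrable.
\item[(b)] If $V$ is simple or $V=W$, then $V_J$ is $\cG$-measurable.
\item[(c)] Let $Q$ be any random set with the law of $S$ or of $U$. Then $\bE(1_Q\mid\cG)=\frac12$. For $V$ as in (b) we have $\E\sum_i|\ip{V_{a_i}}{1_Q-\frac12}|=o(n)$.
\item[(d)] Let $f$ be a bounded field determined by $(J,\Xi,\omega_{J^c})$, where $\Xi$ has $e^{O(d)}$ values. Then $\bE(V_Jf\mid\cG)=\bE(V_J\mid\cG)\,\bE(f\mid\cG)$.
\item[(e)] Split $J$ into $J_1,\dots,J_q$ by independent uniform colors. Then $\bE(R_{J_c}\mid\cG)=\frac1q\bE(R_J\mid\cG)$.
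\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $0\le V\le1$. Let $T$ be an independent uniform subset of $[d]$ and let $Y=\{V_{T^c}\ge M\}$. Then $|Y|=O(n/M)$, so $\avg_a\ip{V_a}{1_Y}=O(L/M)$. Lemma~\ref{le_spread} gives $\E\ip{V_T}{1_Y}=O(n/\ln M)$. If $V_{[d]}(y)\ge2M+1$, then for each $i$ the event $\{i\in T,\ y\in Y\}$ has probability at least $1/4$ given $\omega$. So such values contribute $O(1/\ln M)$ to the mean of $V_{[d]}$.

(b) Let $V$ be simple, and not necessarily sparse. By inclusion and exclusion, $V_a$ is a combination, with bounded coefficients, of $O(1)$ indicators of intersections of members of the frame. Each point lies in $O(1)$ such intersections, so only $O(d/\gamma)$ of them have at least $\gamma L$ points. Drop the others and round the coefficients to multiples of $\gamma$. This changes $V_J$ by $O(\gamma)$ in absolute mean. The result is described by an integer vector whose length and $\ell^1$-norm are $O_\gamma(d)$, so its truncations are cheap. Now let $\gamma\to0$. The case $V=W$ follows from Lemmas~\ref{le_W}(a) and~\ref{le_spread}.

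(c) We have $d=o(n)$ and $|\cS|\ge2^nd^{-O(1)}$. So Hoeffding's inequality and a union bound give $\bE[f(1_Q-\frac12)]=0$ for every cheap $f$. For the second claim, use (a) and apply (b) to the set of indices with a positive inner product and to its complement.

For (d) and (e) we use the operator $(\mathsf T_Vf)(a)=\ip{V_a}f/L$ from $L^2(X)$ to $L^2(\cA)$, both with the uniform probability measure. Suppose it has $N$ singular values above $\eps$. It maps $[-1,1]^X$ into a ball of radius $O(1)$. So we can partition $[-1,1]^X$ into $O(1/\eps)^N$ classes whose images have diameter at most $3\eps$. The squares of the singular values sum to $(n/L)\|V\|_2^2=O(d)$, so $N=O_\eps(d)$. For $V=R$ their fourth powers sum to $n^2L^{-4}\avg_{a,b}\ip{R_a}{R_b}^2=o(d)$, so $N=o(d)$.

(d) Multiplying $f$ by a cheap field only enlarges $\Xi$. So it suffices to prove $\bE[V_Jf]=\bE[V_J\bE(f\mid\cG)]$ for $|f|\le1$. Take a cheap $f_1$ within $\eps$ of $\bE(f\mid\cG)$ in $L^2$. For each $d$, let $\bar f$ be the conditional expectation of the random function $f$ given two data: its class, and the nearest function in the range of $f_1$.

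Then $\bar f$ is cheap, and it is at least as close to $f$ in $L^2$ as $f_1$ is. By Pythagoras' theorem it is within $\eps$ of $\bE(f\mid\cG)$. Moreover $\bar f$ is determined by $f$, and $\mathsf T_V(f-\bar f)$ has norm at most $3\eps$ by convexity. Lemma~\ref{le_spread}, with the original $\Xi$, gives $\bE[V_J(f-\bar f)]=O(1/\ln(1/\eps))$. Let $\eps\to0$.

(e) Let $f$ be cheap with $|f|\le1$, and let $f_0$ be a fixed representative of its class for $\mathsf T_R$. Lemma~\ref{le_spread}, with $\Xi=f$, gives $\E\sum_{i\in[d]}|\ip{R_{a_i}}{f-f_0}|=O(n/\ln(1/\eps))$. Given $\omega$ and $J$, the inner product of $R_{J_c}-R_J/q$ with any fixed representative is a sum of at most $d$ independent centered terms of size $O(L)$. There are only $e^{o(d)}$ representatives. By Hoeffding's inequality, the largest absolute value of these inner products has mean $o(n)$. Letting $\eps\to0$ gives $\bE[(R_{J_c}-R_J/q)f]=0$.
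\end{proof}

Let $\phi(x)=-\ln(1-x)$ for $0\le x\le\frac12$, continued linearly with slope $2$ for $x>\frac12$. The functions $\phi'(x)$ and $\phi(x)/x$, the latter with value $1$ at $0$, are bounded and Lipschitz. We define
\[
\ell(a):=\sum_{y\in I_a}\frac{\phi(W_a(y))}{W_a(y)},\qquad u_J:=\bE(1-1_{U_J}\mid\cG)\in[\tfrac12,1].
\]
We think of $\ell(a)$ as the length of the core, corrected for its local density.

\begin{proposition}\label{pr_cover}
For every random $J\subseteq[d]$ and every sparse kernel $G\ge0$,
\begin{align}
\bE[-\ln u_J]&=\lim_d\frac1n\,\E\sum_{i\in J}\ell(a_i),\label{eq_length}\\
\E\sum_i\ip{G_{a_i}}{1-1_{U_{-i}}}&\le\frac12\,\E\sum_i\ip{G_{a_i}}{\phi'(W_{a_i})}+o(n).\label{eq_private}
\end{align}
\end{proposition}

\begin{proof}
Split $J$ as in Lemma~\ref{le_limit}(e), and put
\[
p_c=\bE(K_{J_c}\mid\cG),\qquad e_c=\bE((K_{J_c}-1)_+\mid\cG),\qquad\tau=\bE(R_J\mid\cG).
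\]
Parts (b) and (e) give $p_c=W_{J_c}+\tau/q$. Averaging over the colors and using (a), we get $\sum_c\bE e_c\le\bE[K_J\min(1,K_J/q)]$, which tends to $0$ as $q\to\infty$.

For bounded Lipschitz $F$ we claim that
\begin{equation}\label{eq_colors}
\lim_{q\to\infty}\sum_c\bE[G_{J_c}F(p_c)]=\lim_d\frac1n\,\E\sum_{i\in J}\ip{G_{a_i}}{F(W_{a_i})}.
\end{equation}
Indeed, replacing $p_c$ by $W_{J_c}$ costs $O(\bE[G_J\min(1,|\tau|/q)])$. Next replace $W_{J_c}$ by $W_{a_i}$ in the term of each $i\in J_c$. Averaging over the colors, this costs $O(\bE[G_J\min(1,W_J/q)])$. Both errors tend to $0$.

We have $1-1_{U_{J_c}}=1-K_{J_c}+(K_{J_c}-1)_+$. For $T$ disjoint from $J_c$, part (d) therefore gives $u_{T\cup J_c}=u_T(1-p_c)+O(e_c)$. The number $x=1-u_{T\cup J_c}/u_T$ lies in $[0,\frac12]$ and equals $p_c+O(e_c)$. Evaluating $\phi$ and $\phi'$ at $x$ yields
\[
\ln\frac{u_T}{u_{T\cup J_c}}=\phi(p_c)+O(e_c),\qquad\frac{u_T}{u_{T\cup J_c}}=\phi'(p_c)+O(\min(1,e_c)).
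\]
Sum the first identity over $c$ with $T=J_1\cup\dots\cup J_{c-1}$. Since $\bE\phi(p_c)=\bE[K_{J_c}\phi(p_c)/p_c]$, formula \eqref{eq_colors} gives \eqref{eq_length}.

For \eqref{eq_private} take $J=[d]$ and $T_c=[d]\setminus J_c$. For $i\in J_c$ we have $U_{T_c}\subseteq U_{-i}$. So by (d) the left side is at most $n\sum_c\bE[G_{J_c}u_{T_c}]+o(n)$. As $u_{[d]}=\frac12$, the second identity gives $u_{T_c}=\frac12\phi'(p_c)+O(\min(1,e_c))$. The errors add up to $O(\bE[G_J\min(1,\sum_ce_c)])$, which tends to $0$. Now apply \eqref{eq_colors}.
\end{proof}

\subsection{Cubes}
For cubes, any excess of $Z_i$ over $\frac12$ is paid for by a loss of entropy in $\omega$.

\begin{lemma}\label{le_cubes}
For cubes and every fixed level $j$,
\[
H(\omega)\le d\ln A-\E\sum_i(2Z_i-1)+o(d).
\]
\end{lemma}

\begin{proof}
Let $G_a(y)$ count the values with attached point $y$ in the cell of level $j$ containing $a$. This kernel is sparse, so \eqref{eq_private} gives
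\[
\E\sum_i(2Z_i-1)\le\frac1{\Delta_j}\E\sum_i\ip{G_{a_i}}{\phi'(W_{a_i})-1}+o(d).
\]
Let $\eps>0$. By Lemmas~\ref{le_W}(a) and~\ref{le_spread}, replacing $W$ by $W^k$ costs at most $\eps d$ for large $k$. Since $\phi'(x)-1\le2x$, the atoms $B$ with $|B\cap I_a|<\gamma L$ contribute at most $\eps d$ for small $\gamma$. Among the other atoms of $a$, let $B_a$ be one on which $W^k_a$ is largest. Put
\[
C_a=B_a\setminus I_a,\qquad x_a=\min(1,|B_a\cap I_a|/|C_a|).
\]
If there is no such atom, put $B_a=C_a=\emptyset$ and $x_a=0$. Since $\phi'(W^k_a)-1=x_a$ on $B_a$, we obtain
\begin{equation}\label{eq_gain}
\E\sum_i(2Z_i-1)\le\E\sum_ix_{a_i}+3\eps d .
\end{equation}
By \eqref{eq_sparse}, a member of $\cF_k$ meets $I_b$ in at least $\gamma L$ points for only $O(A/d)$ cells $b\in\cA_i$. Hence
\begin{equation}\label{eq_B}
|\{b\in\cA_i\mid y\in B_b\}|=O(A/d)\quad\text{for all }i\text{ and }y .
\end{equation}
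So $(1_{B_a})_a$ is simple and sparse. By Lemma~\ref{le_limit}(c) there is $\zeta=o(1)$ such that the expected number of $i$ with $|B_{a_i}\setminus S|<|B_{a_i}|/2-\zeta L$ is $o(d)$.

Fix $i$ and $s\in[\eps,1]$. Let $T$ contain each index other than $i$ independently with probability $1-s$. We say that $b\in\cA_i$ \emph{passes} if $|C_b\setminus U_T|\ge|B_b|/2-\zeta L$. Since $B_{a_i}\setminus S\subseteq C_{a_i}\setminus U_T$, the true cell $a_i$ passes with probability $1-o(1)$, on average over $i$.

Now let $b$ be an independent uniform element of $\cA_i$. We have
\[
|C_b\setminus U_T|=|C_b\setminus S|+|C_b\cap(S\setminus U_{-i})|+|C_b\cap(U_{-i}\setminus U_T)| .
\]
The first term is $|C_b|/2+o(L)$ in probability. Indeed, for a uniformly random $Q\subseteq X$ the quantity $L^{-1}\avg_b\big||C_b\cap Q|-|C_b|/2\big|$ has mean $O(L^{-1/2})$. By \eqref{eq_B} each point changes it by $O(1/n)$, so McDiarmid's inequality shows that it is also $o(1)$ in probability for $Q=S$. The second term has mean $o(L)$, by \eqref{eq_B} and $|S\setminus U_{-i}|=o(n)$. Given $S$ and $b$, the third term has mean at most $s|C_b\cap S|$.

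Thus, outside a set of pairs $(S,b)$ of probability $o(1)$, passing requires the third term to be at least $|B_b\cap I_b|/2-o(L)$, while its mean is at most $s|C_b|/2+o(L)$. If $x_b>0$, Markov's inequality bounds the probability of this by $s/x_b+o(1)$.

Put $\rho(b)=1$ if $x_b\le s$. Otherwise put $\rho(b)=x_b/s$ if $b$ passes and $\rho(b)=\eps$ if it does not. Then $\E\avg\rho\le1+\eps+o(1)$. So \eqref{eq_gibbs} gives, on average over $i$ and uniformly in $s\in[\eps,1]$,
\[
H(a_i\mid T,\omega_T)\le\ln A+\eps-\E\ln_+(x_{a_i}/s)+o(1).
\]
Give the indices independent uniform times in $[0,1]$, and apply the chain rule in decreasing order of time. This shows that $H(\omega)=\sum_i\int_0^1H(a_i\mid T,\omega_T)\,ds$. For $s<\eps$ we use the bound $\ln A$. Since $\int_0^1\ln_+(x/s)\,ds=x$ for $0\le x\le1$, we get
\[
H(\omega)\le d\ln A-\E\sum_ix_{a_i}+O(\eps\ln(1/\eps))\,d .
\]
Combine this with \eqref{eq_gain} and let $\eps\to0$.
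\end{proof}

We insert Lemmas~\ref{le_cubes} and~\ref{le_window} into \eqref{eq_basic}, and let $j\to\infty$ and then $s\to0$. Since $A\sim2n/m$, we find $H(S)\le d\ln n+o(d)$. This means $n/d\le L+\log_2L+o(1)$, which contradicts \eqref{eq_n}. The upper bound for cubes follows.

\subsection{Boxes}
For boxes there is no excess at all. Moving one end of an arc inside a region where the arc is dense would disturb the density of $U$ there.

\begin{lemma}\label{le_ends}
For boxes and either parameter, $\E\sum_iz_i\le d/2+o(d)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. We use the notation of Lemma~\ref{le_window}, choosing first $s\le\eps$ small and then $j$ large. Let $w(a)$ be the set of the $\Delta_j$ points attached to the values of the parameter in the cell of level $j$ containing $a$. Put $w_i=w(a_i)$ and $O_i=\bigcup_{l\in J\setminus\{i\}}w_l$.

Let $\omega'=(a_i')$ be a conditionally independent copy of $\omega$ given $\cD$, and let $U'$ be the union of its cores. For $i\in J$ the cores $I_{a_i}$ and $I_{a_i'}$ are nested, and the unions of the other cores agree outside $O_i$. Therefore
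\begin{equation}\label{eq_resample}
\ip{W_{a_i}}{1_{(I_{a_i}\triangle I_{a_i'})\setminus U_{-i}}}\le|\ip{W_{a_i}}{1_U-1_{U'}}|+2\ip{W_{a_i}}{1_{O_i}} .
\end{equation}
By Lemma~\ref{le_limit}(c), the first terms on the right have expected sum $o(n)$.

Call $i\in J$ \emph{good} if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\ip{W_{a_i}}{1_{O_i}}\le\eps^2\Delta_j$;
\item[(ii)] $\delta_i\le\eps/2$;
\item[(iii)] the two parameters of $a_i$ lie in different dyadic intervals of length $\Delta_j$.
\end{enumerate}
Let $O=\bigcup_{l\in J}w_l$. As $W$ is sparse, the expected proportion of cells $b$ with $\ip{W_b}{1_O}>\eps^2\Delta_j$ is $O(s/\eps^2)$, uniformly in $j$. For small $s$, Lemma~\ref{le_spread} applied to $J^c$ shows that (i) fails for at most $\eps d$ indices $i\notin J$ in expectation. Condition (i) is independent of the event $i\in J$, so it fails for $O(\eps sd)$ indices in $J$ in expectation. For large $j$ the same holds for (ii), by Lemma~\ref{le_window}. It holds for (iii) by Lemma~\ref{le_spread}, since only a proportion $O(2^{-j})$ of all cells violate (iii).

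Let $i$ be good, and let $y\in w_i$ not be among the first or last $\eps\Delta_j$ points of $w_i$. By (ii) and (iii), the probability of $y\in I_{a_i'}$ given $\cD$ lies in $[\eps/3,1-\eps/3]$. So $y\in I_{a_i}\triangle I_{a_i'}$ with probability at least $\eps/3$, given $\omega$ and $J$. We now use \eqref{eq_resample} for good indices and the trivial bound $\Delta_j$ for the others. After division by $s$ this gives
\[
\E\sum_i\ip{W_{a_i}}{1_{w_i\setminus U_{-i}}}=O(\eps d\Delta_j).
\]
On the other hand, apply \eqref{eq_private} to $G_a=1_{w(a)}(1-W_a)$. Since $(1-x)\phi'(x)\le1$, we get
\[
\E\sum_i\ip{1-W_{a_i}}{1_{w_i\setminus U_{-i}}}\le d\Delta_j/2+o(n).
\]
Adding the two estimates gives $\E\sum_iZ_i\le(\frac12+O(\eps))d$. Lemma~\ref{le_window} finishes the proof.
\end{proof}

\begin{lemma}\label{le_lengths}
For boxes, $H(\omega)\le d\big(\ln(nL/m^2)+(\beta+2)\ln2+o(1)\big)$.
\end{lemma}

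\begin{proof}
Let $\nu$ be the limiting law of $\ell(a_i)/L$, where $i$ is uniform in $[d]$. We first show that $\nu$ is admissible. By \eqref{eq_length} with $J=[d]$ it has mean $\ln2$. It suffices to check \eqref{eq_adm} for continuous $\chi$. Given $\omega$, put each $i$ into $J$ with probability $\chi(\ell(a_i)/L)$.

Let $\pi$ be a cheap field with values in $[\eps,1-\eps]$. Given $(J,\omega_J,\pi)$, apply \eqref{eq_gibbs} to $S$, with the product weight that omits each $y\notin U_J$ with probability $\pi(y)$. This gives
\[
H(S)\le\E|J|\ln A+n\,\bE\Big[\frac12\ln\frac1\pi+\Big(u_J-\frac12\Big)\ln\frac1{1-\pi}\Big]+o(n).
\]
Divide by $n\ln2$, let $\pi$ approach $\min(1/(2u_J),1-\eps)$, and let $\eps\to0$. By the convexity of $g$ and \eqref{eq_length},
\[
\int\chi\,d\nu\ge1-\bE\Big[u_Jh_2\Big(\frac1{2u_J}\Big)\Big]=\bE\,g(-\ln u_J)\ge g\Big(\int t\chi\,d\nu\Big).
\]
So $\nu$ is admissible, and $h(\nu)\le\beta+2$.

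Next we approximate $\ell$ by a monotone function of the core. The function $\Phi(x)=\phi(x)-x$ is increasing and convex, and $0\le\Phi(x)\le x$. Using $K^\cF$ instead of $W$ in the definition of $\ell$ gives
\[
\ell^\cF(a)=|I_a|+\sum_{B\text{ atom of }a}|B|\,\Phi(|B\cap I_a|/|B|),
\]
which increases under refinement. Suppose that $\cF_k$ chooses at most $M_k$ members for each cell. Let $\ell_k(a)$ be the maximum of this expression over all choices of at most $M_k$ members of $\cF_k$. Adding the maximizing choices to $\cF_k$ gives a refinement $\cF$ with $\ell^{\cF_k}\le\ell_k\le\ell^\cF$. Lemma~\ref{le_W}(a) now shows that $\lim_d\avg_a|\ell_k(a)-\ell(a)|/L\to0$. By Lemma~\ref{le_spread}, the limiting law of $\ell_k(a_i)/L$ tends to $\nu$ as $k\to\infty$.

There are $(1+o(1))n/m$ choices for the interval of the first parameter of a cell. Fix one, and move the interval of the second parameter to the right. Once the core is nonempty, each step adds $m$ points to it, and so increases $\ell_k$ by at least $m$. At most one of these cells with an empty core can occur in $\omega$. Choose $C$ with $2|I_a|\le CL$ for all $a$, and let $\psi$ be continuous on $[0,C]$. We apply \eqref{eq_gibbs} to each $a_i$ with $\rho=e^{-\psi(\ell_k/L)}$, summing over the cells that can occur, and let $k\to\infty$. This gives
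\[
\frac{H(\omega)}d\le\ln\frac{nL}{m^2}+\ln\int_0^Ce^{-\psi(t)}\,dt+\int\psi\,d\nu+o(1).
\]
By the Donsker--Varadhan variational formula, the infimum over $\psi$ of the two terms involving $\psi$ is $h(\nu)\ln2$.
\end{proof}

Inserting Lemmas~\ref{le_ends} and~\ref{le_lengths} into \eqref{eq_basic} gives $H(S)\le d(\ln(nL)+\beta\ln2+o(1))$. This means $n/d\le L+2\log_2L+\beta+o(1)$, which contradicts \eqref{eq_n}. Both upper bounds in Theorem~\ref{th_main} are now proved.

\section{Lower bounds for $\VC{\Bp}$ and $\VC{\Cp}$}\label{sec_4}

In this section $o(1)$ refers to the ordinary limit $d\to\infty$, and all estimates are uniform over the blocks and subsets considered.

\subsection{Random layouts}
A \emph{layout} of a finite set $Y$ is a map $Y\to\R$. Its \emph{arcs} are the preimages of open intervals, which for cubes must have length $1$. Suppose that a set is split into blocks, and that each block has a layout in each of the $d$ coordinates. We place the layouts far apart and scale all coordinates by one small factor. This gives a configuration in $\T^d$ in which every arc of every layout, and also the empty set, is cut out by a stripe in its coordinate. For cubes all these stripes have the same length.

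Put $r=\lceil L^{10}\rceil$, and let $Y$ be an ordered block of size $u=r(L+O(\log L))$. With $\eta$ from Lemma~\ref{le_adm}, we set
\[
(\Lambda,\lambda)=\begin{cases}\big((0,1),\ 1/4\big)&\text{for boxes},\\[2pt] \big((\ln2-\eta,\ln2+\eta),\ 1/(2\eta L)\big)&\text{for cubes}.\end{cases}
\]
Our random layout of $Y$ has one of two types.

With probability $1/L$ it is \emph{auxiliary}. We choose uniformly an interval $Y'$ of $Y$, then a number $k\in\{0,\dots,|Y'|\}$, and then a $k$-element subset of $Y'$. We map this subset to $0$ and all other points to $2$. We say that the layout \emph{offers} this subset.

Otherwise the layout is \emph{main}. We put the points, in uniformly random order, at positions $x_1<\dots<x_u$. For boxes any positions will do. For cubes let $m=\lfloor\sqrt L\rfloor$, and choose an integer $\ell_0$ with $\ell_0/L\in\Lambda$ uniformly at random. We want a moving unit interval to see first $\ell_0$ entries, and then alternately $m$ entries and $m$ exits until all points have entered. If $f(k)$ exits are to precede the $k$-th entry, we choose $x_k>x_{k-1}$ inductively with
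\[
x_{f(k)}+1<x_k<x_{f(k)+1}+1\qquad(x_0=-\infty).
\]
This is possible because $f$ is nondecreasing; it is the usual construction of unit interval representations \cite{Roberts}. Away from the two ends, the arcs then have the index sets
\begin{equation}\label{eq_saw}
(jm,\,jm+\ell]\quad\text{and}\quad(jm+\ell_0-\ell,\,jm+\ell_0]\qquad(\ell_0\le\ell\le\ell_0+m).
\end{equation}
Given $S\subseteq Y$, a main layout \emph{offers} one largest arc contained in $S$, say the leftmost. We call $S$ \emph{balanced} if $\big||S|/u-\frac12\big|\le L^{-1/3}$.

\begin{lemma}\label{le_offer}
Let $S$ be balanced, and let $A\subseteq S$ have $\ell$ points, where $\ell/L$ lies in a fixed compact subset of $\Lambda$. Then $A$ is offered with probability at least $(1-o(1))\lambda u/\binom u\ell$.
\end{lemma}

\begin{proof}
In a main layout, $A$ occupies $\ell$ given consecutive positions with probability $1/\binom u\ell$. Condition on this. With probability $1-o(1)$, the run of points of $S$ containing $A$ extends fewer than $L^{1/4}$ positions on either side, and all other runs are shorter than $\ell$.

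For boxes, $A$ is then offered if both its neighbors lie outside $S$. This has probability $\frac14+o(1)$, and there are $(1-o(1))u$ choices of positions.

For cubes, we have $\ell_0+L^{1/4}<\ell<\ell_0+m$ with probability $(1-o(1))\lambda m$. Then \eqref{eq_saw} provides $(2-o(1))u/m$ choices of positions. Consider one of the first kind. With probability $\frac12+o(1)$ the next point lies outside $S$. In that case all other arcs of the first kind inside the run are shorter than $A$, and those of the second kind have fewer than $\ell_0+L^{1/4}$ points. So $A$ is offered. Positions of the second kind are treated in the same way, using the preceding point.
\end{proof}

\subsection{Covering one block}

\begin{proposition}\label{pr_block}
Fix $\eps>0$ and a strictly admissible $\nu$ with support in $\Lambda$. Let $d$ be large, let $d/L^2\le N\le d$, and let
\[
u=\big\lfloor r\big(\log_2(eN\lambda L^2)+h(\nu)-\eps\big)\big\rfloor .
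\]
Take $N$ independent random layouts of a block $Y$ of size $u$, and fix $S\subseteq Y$. With probability at least $1-\exp(-L^{20})$ there are at most $r$ arcs, from distinct layouts, that lie in $S$ and cover all but at most $r/L^3$ of its points.
\end{proposition}

\begin{proof}
Each layout offers only one set, so distinct offered sets come from distinct layouts.

\emph{Unbalanced sets.} If $S$ is not balanced, then $\log_2\binom u{|S|}\le u(1-2L^{-2/3})$. Cut $Y$ greedily into maximal intervals $Y'$ with
\[
\log_2\binom{|Y'|}{|S\cap Y'|}\le L-L^{1/4}.
\]
Adding a point multiplies this binomial coefficient by at most $u$. So the left side is at least $L-2L^{1/4}$ for every interval but the last. The product of these binomial coefficients is at most $\binom u{|S|}$, so there are at most $1+u(1-2L^{-2/3})/(L-2L^{1/4})\le r$ intervals. A given layout offers $S\cap Y'$ with probability at least $2^{L^{1/4}}L^{-O(1)}/d$. Hence all these sets are offered, except with probability $r\exp(-2^{L^{1/4}}L^{-O(1)})$.

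\emph{A family of covers.} From now on $S$ is balanced. Let $t_i$ be the $\frac i{r+1}$-quantile of $\nu$, and put $\ell_i=\lfloor Lt_i+\theta\rfloor$ for a real shift $\theta$. Let $A_1,\dots,A_r$ be independent uniform subsets of $Y$ of sizes $\ell_1,\dots,\ell_r$. For $J\subseteq[r]$ put
\[
v_J=\Big|\bigcup_{i\in J}A_i\Big|,\qquad\tau_J=\frac1u\sum_{i\in J}\ell_i .
\]
Then $\E v_J=u(1-e^{-\tau_J}+O(1/r))$. As a function of $\theta$, the mean $\E v_{[r]}$ increases by jumps of at most $L+1$. Since $\nu$ has mean $\ln2$, we can choose $\theta=o(L)$ so that $\E v_{[r]}$ is within $L+1$ of $|S|-2L\sqrt u$.

Let $p$ be the density of $\nu$. The number $r_\ell$ of indices with $\ell_i=\ell$ is $(r/L)(p(\ell/L)+o(1))$, uniformly in $\ell$. Stirling's formula gives
\begin{equation}\label{eq_stirling}
\log_2\prod_\ell r_\ell!=r\Big(\log_2\frac r{eL}-h(\nu)+o(1)\Big).
\end{equation}

Fix $c>0$ with $\ell_i\ge4cL$ for all $i$. We call $(A_i)$ \emph{regular} if $v_J\le u(1-e^{-\tau_J}+L^{-1/4})$ for all $J$, and if each $A_i$ has at least $cL$ points that lie in no other $A_l$.

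The indicators of the events $y\in\bigcup_{i\in J}A_i$ are negatively associated, so Hoeffding's inequality applies to $v_J$ \cite{DR}. Thus the first condition fails with probability at most $2^r\exp(-uL^{-1/2})=o(1)$. Likewise $|v_{[r]}-\E v_{[r]}|\le L\sqrt u$ with probability $1-o(1)$. If the other sets cover at most $0.6u$ points, the second condition fails for $A_i$ with probability $e^{-\Omega(L)}=o(1/r)$.

Hence there is an integer $\sigma$ with $|S|-r/L^3\le\sigma\le|S|$ such that, with probability at least $1/(2u)$, the tuple is regular and $v_{[r]}=\sigma$. Fix $S'\subseteq S$ of size $\sigma$. By symmetry,
\begin{equation}\label{eq_exact}
\Pr\big((A_i)\text{ is regular and has union }S'\big)\ge\frac1{2u}\binom u\sigma^{-1}.
\end{equation}
Let $\cH$ consist of the collections $\{A_1,\dots,A_r\}$ that arise in this event. It suffices to show that, with the stated probability, all sets in some member of $\cH$ are offered.

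\emph{Janson's inequality.} Take a Poisson number of layouts with mean $(1-1/L)N$. This number exceeds $N$ with probability $\exp(-\Omega(N/L^2))$. Now different sets are offered independently. By Lemma~\ref{le_offer}, each relevant set $A$ is offered with probability at least $\Theta/\binom u{|A|}$, where $\Theta=(1-o(1))N\lambda u=d^{1+o(1)}$. By monotonicity we may assume equality. Then all members of $\cH$ have the same probability of being offered.

Fix a member $(A_i)$ and a set $J\subseteq[r]$. Let $N_J\le r^{|J|}$ be the number of injections $J\to[r]$ that preserve the sizes $\ell_i$. If a random tuple has the sets $A_i$, $i\in J$, at prescribed places, then by symmetry its union is $S'$ with probability at most $\binom{u-v_J}{u-\sigma}^{-1}$. By \eqref{eq_exact}, the proportion of members of $\cH$ that contain these sets is therefore at most
\[
2uN_J\,Q_J\prod_{i\in J}\binom u{\ell_i}^{-1},\qquad\text{where}\quad Q_J:=\binom u\sigma\Big/\binom{u-v_J}{u-\sigma}.
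\]
It follows that
\[
\frac{\bar\Delta}{\mu^2}\le\max_{\cH}\sum_{J\ne\emptyset}T_J,\qquad T_J:=2uN_J\,Q_J\,\Theta^{-|J|}.
\]
By \eqref{eq_stirling}, $Q_{[r]}\le2^u$ and the choice of $u$, we have $T_{[r]}\le2^{-\eps r/2}$. For the other terms we fix a small constant $\alpha_0>0$.

Suppose $|J|=r-j$ with $1\le j\le\alpha_0r$. Regularity gives $\sigma-v_J\ge cLj$. For small $\alpha_0$ this implies
\[
\binom{u-v_J}{u-\sigma}\ge\Big(\frac{u-\sigma}{\lceil cLj\rceil}\Big)^{\lceil cLj\rceil}\ge(3c\alpha_0)^{-cLj}\ge d^{2j}.
\]
So $T_J\le T_{[r]}(\Theta/d^2)^j$. There are at most $r^j$ such sets $J$ for each $j$, so all these terms add up to $o(T_{[r]})$.

Suppose $1\le k=|J|\le(1-\alpha_0)r$. We claim that $\log_2Q_J\le(1-c')kL$ for a constant $c'>0$. If $k\le\alpha_0r$, then
\[
\log_2Q_J=\sum_{0\le v<v_J}\log_2\frac{u-v}{\sigma-v}\le(1+O(\alpha_0))\,k\max_i\ell_i .
\]
For small $\alpha_0$ this suffices, because the support of $\nu$ is a compact subset of $(0,1)$. If $k>\alpha_0r$, we use regularity and $\tau_J\le M_\nu(k/r)+o(1)$. Stirling's formula then gives
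\[
\log_2Q_J\le u\big(g(M_\nu(k/r))+o(1)\big).
\]
This suffices because $u\sim rL$, and because $g(M_\nu(\alpha))/\alpha$ is continuous and less than $1$ on $[\alpha_0,1-\alpha_0]$. The claim gives $T_J\le d^{-(c'-o(1))k}$, and there are at most $r^k$ sets $J$ of size $k$.

Altogether $\bar\Delta/\mu^2\le d^{-c'/2}$. Janson's inequality bounds the probability of failure by $\exp(-d^{c'/2}/2)$, which completes the proof.
\end{proof}

\subsection{Assembling the blocks}
We reserve $\lceil d/L^2\rceil$ coordinates, in which all points are placed far apart so that every singleton is an arc. Let $d'$ be the number of remaining coordinates. Put $N_j=d'-jr$ for $0\le j<B$, where $B\sim d/r$ is maximal subject to $N_{B-1}\ge d/L^2$. Block $j$ has the size given by Proposition~\ref{pr_block} with $N=N_j$. Each block receives independent random layouts in the $d'$ coordinates. We have
\[
\sum_jr\log_2(eN_j)=\int_0^d\log_2(ex)\,dx+o(d)=dL+o(d).
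\]
So the total number of points is
\begin{equation}\label{eq_total}
n=d\big(L+\log_2(\lambda L^2)+h(\nu)-\eps+o(1)\big).
\end{equation}

Fix a subset $S$ of the points, and treat the blocks in order. When we reach block $j$, exactly $N_j$ of the $d'$ coordinates are unused. They are determined by the earlier blocks, so Proposition~\ref{pr_block} applies to the layouts of block $j$ in these coordinates. If it provides arcs, we take them. Otherwise the block \emph{fails}. In either case we use up exactly $r$ coordinates, taking empty arcs where necessary.

The probability that at least $B/L^4$ blocks fail is at most $2^B\exp(-BL^{16})$. This is less than $2^{-n}$, since $n\le2BL^{11}$. Hence there is one choice of layouts for which fewer than $B/L^4$ blocks fail, simultaneously for all $S$. For this choice, the number of points of $S$ left uncovered is at most
\[
B\cdot\frac r{L^3}+\frac B{L^4}\cdot2rL=O(d/L^3).
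\]
We cover them one at a time with the reserved coordinates, and take empty arcs in all coordinates that remain. So the $n$ points are shattered.

For boxes we have $\lambda=1/4$, and by Lemma~\ref{le_adm} we can let $h(\nu)\to\beta+2$. For cubes we have $\lambda=1/(2\eta L)$. By the same lemma we can let $h(\nu)\to\log_2(2\eta)$, approximating the uniform density on $\Lambda$ by symmetric continuous densities. Letting also $\eps\to0$ in \eqref{eq_total} gives both lower bounds. This completes the proof of Theorem~\ref{th_main}.

\section*{Open Questions}
Our upper bounds give no rate for the error $o(d)$, and its true order remains to be found. We also do not know a closed form for $\beta$.

The cubes used in Section~\ref{sec_4} all have the same side length, but it is very close to $1$. In \cite{GLM} it is asked how the VC-dimension depends on a prescribed side length between $1/2$ and $1-1/d$. Theorem~\ref{th_main} does not settle this. It would be interesting to know how close to $1$ the side length must be for the full value $d\log_2d+d\log_2\log_2d+o(d)$ to be reached.

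\end{document}
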